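# TRACE SPACES OF SYMMETRIC MARKOV PROCESSES AND DOUGLAS INTEGRALS

Claude

*Autonomous unpublished manuscript*

Chen, Fukushima and Ying expressed the Dirichlet form of the trace of a symmetric Markov process on a set $F$ through Feller measures. Their formula concerns functions already known to lie in the trace space, and they identified this space under three additional hypotheses. We determine the trace space and the trace form without any of them. A Borel function belongs to the trace space if and only if its Douglas integrals over the compact subsets of $F$ are bounded, and their supremum is its energy, strongly local part included. Moreover, every trace form is an increasing limit of purely nonlocal traces with maximal domains. We also extend the underlying Douglas identity to all boundary data having a harmonic extension and to convex energies, and we decide when one Douglas integral suffices to describe the trace space.

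## Contents

1. Introduction
2. Feller measures and the Douglas identity
3. Sets on which finite Douglas integrals characterize the trace
4. Characterization of trace Dirichlet spaces

**1. Introduction.** A time-changed symmetric Markov process is determined by its Dirichlet form, which consists of a formula for the energy and a domain. The formula is known in general. This paper is mainly about the domain.

Let $X$ be an irreducible $m$-symmetric Hunt process on $E$, with extended Dirichlet space $(\mathcal F_e,\mathcal E)$, jumping measure $J$ and killing measure $\kappa$. For a function $\varphi$ on a Borel set $F$, put
$$\check{\mathcal E}_F(\varphi):=\inf\{\mathcal E(u,u):u\in\mathcal F_e,\ u=\varphi\text{ q.e. on }F\},\qquad\inf\varnothing:=\infty .$$
Thus $\check{\mathcal E}_F$ is finite exactly on the trace space $\mathcal F_e|_F$.

Suppose that $F$ is quasi-closed and nonpolar. Let $\mathbf H=\mathbf H_F$ be its hitting kernel, $E_0:=E\setminus F$, and $P^0_t$ the semigroup of the process $X^0$ killed on entering $F$. The Feller measure $U_F$ and the supplementary Feller measure $V_F$ are defined by
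$$\begin{aligned}\int f\otimes g\,dU_F&:=\lim_{t\downarrow0}\frac1t\int_{E_0}(\mathbf Hf-P_t^0\mathbf Hf)\,\mathbf Hg\,dm,\\ \int f\,dV_F&:=\lim_{t\downarrow0}\frac1t\int_{E_0}(\mathbf Hf-P_t^0\mathbf Hf)(1-\mathbf H1)\,dm .\end{aligned}\tag{1.1}$$
Set $J_F:=\frac12U_F+J|_{F\times F}$, regarded as a measure off the diagonal, and $\kappa_F:=V_F+\kappa|_F$. The *Douglas integral* of a Borel function $\varphi:F\to\mathbb R$ is
$$\mathbf D_F(\varphi):=\int(\varphi(x)-\varphi(y))^2J_F(dx,dy)+\int\varphi^2\,d\kappa_F\in[0,\infty].$$
For polar $F$ we put $\mathbf D_F:=0$. The main result of Chen, Fukushima and Ying [7, Theorems 2.7, 2.10 and 2.11], which followed work in [15] and [11], states that
$$\check{\mathcal E}_F(u)=\mathcal E(\mathbf Hu,\mathbf Hu)=\tfrac12\mu^c_{\langle\mathbf Hu\rangle}(F)+\mathbf D_F(u)\qquad\text{for }u\in\mathcal F_e,\tag{1.2}$$
and that this is the Beurling–Deny decomposition of the trace form. Here $\mu^c$ denotes the strongly local part of the energy measure.

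Brownian motion on $\mathbb R$ shows what (1.2) leaves open. For compact $F$,
$$\mathbf D_F(\varphi)=\frac12\sum_{(a,b)}\frac{(\varphi(b)-\varphi(a))^2}{b-a},$$
where $(a,b)$ runs over the bounded components of $\mathbb R\setminus F$. If $F$ is the Cantor set, the local term in (1.2) vanishes and the Cantor function has zero Douglas integral. Yet this function is not in the trace space, since it maps a null set onto $[0,1]$.

*Question*: Can membership in the trace space nevertheless be decided by Douglas integrals, for every $X$ and every $F$?

The answer is yes. We prove in Theorem 4.4 that, for every Borel set $F$ and every Borel function $\varphi:F\to\mathbb R$,
$$\check{\mathcal E}_F(\varphi)=\sup\{\mathbf D_K(\varphi):K\subset F\text{ compact}\}\qquad\text{in }[0,\infty].\tag{1.3}$$
No continuity or integrability of $\varphi$ is assumed, and $X$ may diffuse, jump and be killed. We also find compact sets $K_1\subset K_2\subset\cdots\subset F$, independent of $\varphi$, and a smooth measure $\mu$, such that the Dirichlet form of $X$ time-changed by $\mu$ is
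$$\check{\mathcal F}=\Big\{\varphi\in L^2(\mu):\sup_n\mathbf D_{K_n}(\varphi)<\infty\Big\},\qquad\check{\mathcal E}(\varphi,\varphi)=\ \uparrow\lim_{n\to\infty}\mathbf D_{K_n}(\varphi).\tag{1.4}$$
When $F$ is quasi-closed, it is the quasi-support of $\mu$. In particular, the local term in (1.2) can also be computed from Douglas integrals.

In [7, Theorem 3.6] the trace space is identified with the functions of finite Douglas integral under three assumptions: $X^0$ has no killing inside $E_0$, the energy measures do not charge $F$, and every harmonic extension of finite energy comes from $\mathcal F_e$. See also [6, Section 7.2]. For reflected diffusions on uniform domains, under analytic hypotheses such as Poincaré inequalities or heat kernel bounds, Cao and Chen [5] describe the trace space as a Besov space, and Kajino and Murugan [13] identify the jump kernel. The antecedents of (1.3) and (1.4) are F. Riesz's criterion on the line [18] and Kigami's theory of resistance forms [14, Chapter 2]. Both use finite sets $K$, which carry no information when points are polar.

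As a substitute for finite sets we use *Douglas sets*, on which the trace form is the Douglas integral with its maximal domain. Theorem 3.3 gives a necessary and sufficient condition for this property. Theorem 3.6 shows that every Borel set contains compact Douglas sets of almost full capacity. To construct them, we thin a set until a countable family of potentials has integrable increments with respect to $J_K$, and then argue by duality.

We begin in Section 2 by strengthening the identity [7, Theorem 2.6] from which (1.2) is derived. Theorem 2.3 gives it for all Borel data having a harmonic extension, and for convex energies in place of the quadratic one. For general data the quadratic identity goes back to Doob [9] in the Brownian case, and we make no claim to it in the setting of reflecting extensions [6, Section 7.2]. For a class of unimodal Lévy processes, under a volume density condition on $F$, the quadratic and $L^p$ identities are due to Bogdan, Grzywny, Pietruska-Pałuba and Rutkowski [3, 4]. The $L^p$ identity for Brownian motion in bounded $C^{1,1}$ domains is due to Bogdan, Fafuła and Rutkowski [2].

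Our proof of Theorem 2.3 takes from [1–4] the use of Hardy–Stein formulas and Bregman divergences. It also uses an elementary case of the stationary process of Mitro [16]. The relation between Feller measures and endpoints of excursions is known from [11], [7, Section 4] and [10].

Functions are real-valued and vanish at the cemetery $\partial$. Members of $\mathcal F_e$ are taken Borel and quasi-continuous. We write $\operatorname{Cap}$ for the $\mathcal E_1$-capacity and call a set polar if its capacity is zero.

**2. Feller measures and the Douglas identity.** Let $(\mathcal E,\mathcal F)$ be an irreducible regular symmetric Dirichlet form on $L^2(E;m)$, where $E$ is a locally compact separable metric space, and let $X$ be its Hunt process. We refer to [6, 12] for the general theory. As in [7], the jump part of $\mathcal E(u,u)$ is $\int(u(x)-u(y))^2J(dx,dy)$.

We use the following form of the time change theorem ([6, Section 5.2], [7, (2.31)]). Let $\mu$ be a nonzero finite measure charging no polar set, with quasi-support $S$. The Dirichlet form of $X$ time-changed by $\mu$ is $\check{\mathcal E}_S$ with domain $\mathcal F_e|_S\cap L^2(\mu)$. It is regular on the topological support of $\mu$, and its extended space is $\mathcal F_e|_S$.

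We may assume throughout that
$$m(E)<\infty,\qquad J(N\times E)=\kappa(N)=0\quad\text{whenever }m(N)=0.\tag{2.1}$$
Indeed, choose finite measures equivalent to $m$, $\kappa$ and $J$, and let $m'$ be the sum of the first two and the marginal of the third. Then $m'$ is smooth and has full quasi-support. Time change by $m'$ preserves $(\mathcal F_e,\mathcal E)$, irreducibility, polar sets, hitting distributions and Revuz measures. By (1.2) and uniqueness of the Beurling–Deny decomposition, it also preserves $J_F$ and $\kappa_F$. So the statements of Theorems 2.3 and 4.4 are unaffected.

By (2.1) and the Lévy system formula, for each $m$-null Borel set $N\subset E$,
$$\mathbf P_m\text{-a.s., }X\text{ does not start in }N\text{, jump into }N\text{ or jump from }N.\tag{2.2}$$

Fix a nonpolar quasi-closed set $F$. After discarding an exceptional set, we take it to be Borel and finely closed. Let
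$$\sigma_F:=\inf\{t\ge0:X_t\in F\},\qquad\tau:=\sigma_F\wedge\zeta,\qquad\mathbf H\varphi(x):=\mathbf E_x[\varphi(X_\tau)],\qquad\omega_F:=m\mathbf H .$$
The finite measure $\omega_F$ dominates $m|_F$, charges no polar set and has quasi-support $F$ [7, proof of Lemma 2.8]. Thus
$$u\in\mathcal F_e,\quad u=0\ \ \omega_F\text{-a.e.}\quad\Longrightarrow\quad u=0\text{ q.e. on }F.\tag{2.3}$$

The function $\lim_{t\to\infty}P^0_t1$ is in $L^2(E_0;m)$ and is $P_t^0$-invariant, so it has zero energy. It vanishes a.e. because $X^0$ is transient [7, Lemma 2.2]. Hence $\tau<\infty$ $\mathbf P_m$-a.s.

For Borel $f\ge0$ vanishing on the diagonal, the Lévy system formula and the Revuz correspondence for $X^0$ give
$$\lim_{t\downarrow0}\frac1t\mathbf E_m\Big[\sum_{0<s\le t\wedge\tau}f(X_{s-},X_s)\Big]=2\int_{E_0\times E}f\,dJ+\int_{E_0}f(x,\partial)\,\kappa(dx).\tag{2.4}$$

For the rest of this section, $\varphi$ is a Borel function on $F$ with $\mathbf H|\varphi|<\infty$ q.e., and $h:=\mathbf H\varphi$. For q.e. starting point, $M_t:=h(X_{t\wedge\tau})$ is a right-continuous uniformly integrable martingale with terminal value $Z:=\varphi(X_\tau)$. The bracket $\langle M^c\rangle$ of its continuous part can be chosen as a positive continuous additive functional of $X^0$ [8, Section 3]. We denote its Revuz measure on $E_0$ by $\mu^c_{\langle h\rangle}$. For $\varphi\in\mathcal F_e|_F$ this is the usual measure, restricted to $E_0$. For Brownian motion and open $E_0$ it is $|\nabla h|^2dx$.

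LEMMA 2.1. *$\mathbf P_m$-a.s., $M_{t-}=h(X_{t-})$ for all $t\in(0,\tau]$.*

PROOF. Put $g:=(1+\mathbf H|\varphi|)^{-1}$ and $\lambda:=(gm)\mathbf H$. Then $\lambda$ is finite and $\varphi\in L^1(\lambda)$. Choose $v_k\in\mathcal F\cap C_c(E)$ with $\|v_k-\varphi\|_{L^1(\lambda)}\le4^{-k}$, and let $M^k_t:=\mathbf Hv_k(X_{t\wedge\tau})$. Doob's inequality gives
$$\mathbf P_{gm}\Big(\sup_t|M^k_t-M_t|>2^{-k}\Big)\le2^{-k}.$$
Hence $M^k\to M$ uniformly $\mathbf P_m$-a.s. In particular, $\mathbf Hv_k\to h$ outside an $m$-null set $N$.

Since $\mathbf Hv_k$ is a quasi-continuous member of $\mathcal F$, we have $M^k_{t-}=\mathbf Hv_k(X_{t-})$ for $0<t\le\tau$ [12, Section 4.2]. If $X$ is continuous at $t$, then so is each $M^k$. Hence $M$ is continuous at $t$, and $M_{t-}=h(X_t)=h(X_{t-})$. If $X$ jumps at $t$, then $X_{t-}\notin N$ by (2.2), and we let $k\to\infty$. □

Now run two independent copies $X,X'$ from the same point, under the measure $\mathbf Q:=\int_{E_0}\mathbf P_x\otimes\mathbf P_x\,m(dx)$. Primes refer to $X'$. Put $\ell:=\tau+\tau'\in(0,\infty)$ and
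$$\Gamma:=(X'_{\tau'},X'_{\tau'-},X_\tau),\qquad\mathbf Q_t:=t^{-1}1_{\{\tau'\le t\}}\mathbf Q,\qquad\mathbf n:=\ell^{-1}\mathbf Q .$$
The measure $\mathbf n$ is invariant under exchange of $X$ and $X'$.

LEMMA 2.2. (i) *For Borel $\Psi\ge0$, $\mathbf Q_t[\Psi(\Gamma)]\uparrow\mathbf n[\Psi(\Gamma)]$ as $t\downarrow0$.*

(ii) *If $\Psi(\gamma,a)\ge0$ is Borel, and lower semicontinuous in $a\in\mathbb R$, then*
$$\liminf_{t\downarrow0}\mathbf Q_t[\Psi(\Gamma,M_0)]\ge\mathbf n[\Psi(\Gamma,h(X'_{\tau'-}))].$$

(iii) *The law of $(X'_{\tau'},X_\tau)$ under $\mathbf n$ is $U_F$ on $F\times F$ off the diagonal, and $V_F$ on each of $F\times\{\partial\}$ and $\{\partial\}\times F$.*

PROOF. Define $W_s:=X_{s\wedge\tau}$ for $s\ge0$ and $W_s:=X'_{(-s)\wedge\tau'}$ for $s<0$. Then $W_s\in E_0$ exactly when $-\tau'<s<\tau$.

For each $r\in\mathbb R$, the process $W_{r+\cdot}$ under $\mathbf Q(\,\cdot\,;W_r\in E_0)$ has the same finite-dimensional distributions as $W$ under $\mathbf Q(\,\cdot\,;W_{-r}\in E_0)$. It suffices to check this for $r>0$. By the Markov property, the first distributions are given by integrals
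$$\int_{E_0}f_0\,P^0_{s_1}\big(f_1P^0_{s_2-s_1}(f_2\cdots P^0_{r-s_{k-1}}f_k)\big)\,dm,\qquad0<s_1<\dots<s_{k-1}<r,$$
where the factors belonging to times outside $[0,r]$ have been absorbed into $f_0$ and $f_k$. The second are given by the same integrals read in reverse order. They agree by symmetry of $P^0_t$.

The variables $\tau,\tau',\Gamma$ are measurable functions of $(W_s)_{s\in\mathbb Q+r\mathbb Z}$. Translation by $r$ preserves $\Gamma$ and $\ell$ and adds $r$ to $\tau'$. Therefore, for Borel $G\ge0$,
$$\mathbf Q[\ell^{-1}G(\Gamma,\tau'+r,W_r);-\tau'<r<\tau]=\mathbf Q[\ell^{-1}G(\Gamma,\tau',W_0);-\tau'<-r<\tau].$$
Integrate in $r$, with $G(\gamma,s,x)=t^{-1}1_{\{s\le t\}}\Psi(\gamma,h(x))$. This gives
$$\mathbf Q_t[\Psi(\Gamma,M_0)]=\mathbf n\Big[\frac1t\int_0^{t\wedge\ell}\Psi(\Gamma,M'_{\tau'-s})\,ds\Big].$$
Now (i) follows by monotone convergence, and (ii) by Lemma 2.1 and Fatou's lemma.

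Finally, the two expressions under the limits in (1.1) equal $\mathbf Q_t[f(X'_{\tau'})g(X_\tau)]$ and $\mathbf Q_t[f(X'_{\tau'});X_\tau=\partial]$. So (iii) follows from (i) and the symmetry of $\mathbf n$. □

By (iii) and (2.1), $\kappa_F$ and the marginals of $J_F$ do not charge $\omega_F$-null sets. Thus $\mathbf D_F$ is well defined on $\omega_F$-equivalence classes.

THEOREM 2.3. *Let $\theta:\mathbb R\to\mathbb R$ be nondecreasing and locally absolutely continuous, with $\theta(0)=0$, and put $\Delta(a,b):=(a-b)(\theta(a)-\theta(b))$. For every Borel $\varphi$ on $F$ with $\mathbf H|\varphi|<\infty$ q.e., the function $h=\mathbf H\varphi$ satisfies*
$$\begin{aligned}&\frac12\int_{E_0}\theta'(h)\,d\mu^c_{\langle h\rangle}+\int_{(E\times E)\setminus(F\times F)}\Delta(h(x),h(y))\,J(dx,dy)+\int_{E_0}h\,\theta(h)\,d\kappa\\&\qquad=\frac12\int_{F\times F}\Delta(\varphi(x),\varphi(y))\,U_F(dx,dy)+\int_F\varphi\,\theta(\varphi)\,dV_F\end{aligned}\tag{2.5}$$
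*as an identity in $[0,\infty]$.*

PROOF. Let $\Phi(a):=\int_0^a\theta(s)\,ds\ge0$ and
$$B(a,b):=\Phi(b)-\Phi(a)-\theta(a)(b-a)\ge0.$$
Then $B(a,b)+B(b,a)=\Delta(a,b)$, and
$$B(a,c)=B(a,b)+B(b,c)+(\theta(b)-\theta(a))(c-b).\tag{2.6}$$
Write $Z':=\varphi(X'_{\tau'})$ and $Y':=h(X'_{\tau'-})$. By Lemma 2.2(iii), the right side of (2.5) is $I:=\mathbf n[B(Z',Z)]$.

We first write the left side as a sum $I_1+I_2$. Put
$$A_t:=\frac12\int_0^t\theta'(M_s)\,d\langle M^c\rangle_s+\sum_{0<s\le t}B(M_{s-},M_s).$$
By the Meyer–Itô and occupation density formulas [17, Section IV.7], $\Phi(M)-A$ is a local martingale. Let $T_k\uparrow\infty$ be bounded localizing times. Jensen's inequality and Fatou's lemma give $\mathbf E_x\Phi(M_{T_k})\to\mathbf E_x\Phi(Z)$, whether or not the limit is finite. Hence, with $a_t(x):=\mathbf E_xA_t$,
$$\mathbf E_xB(M_0,Z)=\mathbf E_x\Phi(Z)-\Phi(h(x))=\mathbf E_xA_\tau=\sum_{k\ge0}P^0_{kt}a_t(x).$$
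Since $P^0_t$ is symmetric and $P^0_{kt}1\downarrow0$ as $k\to\infty$,
$$\mathbf Q_t[B(M_0,Z)]=\frac1t\sum_{k\ge0}\int_{E_0}\big(P^0_{kt}1-P^0_{(k+1)t}1\big)a_t\,dm=\frac1t\int_{E_0}a_t\,dm .$$
By Lemma 2.1 and (2.4), this converges as $t\downarrow0$ to
$$I_1:=\frac12\int_{E_0}\theta'(h)\,d\mu^c_{\langle h\rangle}+2\int_{E_0\times E}B(h(x),h(y))\,J(dx,dy)+\int_{E_0}B(h,0)\,d\kappa .$$
Lemma 2.2(i) and (2.4) also give
$$I_2:=\mathbf n[B(Z',Y')]=2\int_{E_0\times F}B(h(y),h(x))\,J(dx,dy)+\int_{E_0}B(0,h)\,d\kappa .$$
As $J$ is symmetric, $I_1+I_2$ is the left side of (2.5).

It remains to prove $I=I_1+I_2$. Conditionally on $X'$, the variable $Z$ is integrable with mean $M_0$. So (2.6) yields, for every $G\in\sigma(X')$,
$$\mathbf Q_t[B(Z',Z);G]=\mathbf Q_t[B(Z',M_0);G]+\mathbf Q_t[B(M_0,Z);G].\tag{2.7}$$
Taking $G$ to be the whole space and using Lemma 2.2(i) and (ii), we get $I\ge I_2+I_1$.

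For the opposite inequality, fix $c>1$ and define
$$\Psi(\Gamma,a):=B(Z',Z)\,1_{\{B(Z',a)<cB(Z',Y')\}}+B(a,Z)\,1_{\{B(Z',Y')=0\}} .$$
This function is lower semicontinuous in $a$, and the two events are disjoint. If $B(Z',Y')=0$, then $\theta(Z')=\theta(Y')$, so $B(Y',Z)=B(Z',Z)$ by (2.6). Thus $\Psi(\Gamma,Y')=B(Z',Z)$ in all cases. Applying (2.7) to $G=\{B(Z',M_0)<cB(Z',Y')\}$ gives
$$\mathbf Q_t[\Psi(\Gamma,M_0)]\le c\,\mathbf Q_t[B(Z',Y')]+\mathbf Q_t[B(M_0,Z)].$$
By Lemma 2.2, $I\le cI_2+I_1$. Now let $c\downarrow1$. □

EXAMPLE 2.4. Take $\theta(a)=|a|^{p-1}\operatorname{sgn}a$ with $p>1$, and let $D=E_0\subset\mathbb R^d$ be open with nonpolar complement. For Brownian motion, the left side of (2.5) is $\frac{p-1}2\int_D|h|^{p-2}|\nabla h|^2dx$. We obtain the $L^p$ Douglas formula without boundedness or smoothness of $D$.

Next let $X$ be an irreducible symmetric pure-jump Lévy process, so that $\mu^c_{\langle h\rangle}=0$ and $\kappa=0$. Suppose that it has a Lévy density $\nu$ and almost surely leaves $D$ by a jump. Then $V_F=0$, and the Ikeda–Watanabe formula shows that $U_F$ has density
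$$\int_D\int_D\nu(z-x)\,G_D(x,dy)\,\nu(y-w)\,dx,\qquad z,w\in D^c,$$
where $G_D$ is the Green kernel of $D$. So (2.5) is the identity of [3, 4], without unimodality, smoothness or scaling assumptions on $\nu$. For other open sets and Lévy measures, it holds with $U_F,V_F$ given by (1.1).

**3. Sets on which finite Douglas integrals characterize the trace.** We call a nonpolar quasi-closed set $F$ a *Douglas set* if every Borel $\varphi$ with $\mathbf D_F(\varphi)<\infty$ agrees $\omega_F$-a.e. with a member of $\mathcal F_e$. The first lemma is the familiar Fatou property of extended Dirichlet spaces, applied to a trace.

LEMMA 3.1. *Let $\mu$ be a nonzero finite measure charging no polar set. Suppose that $u_n\in\mathcal F_e$, $\mathcal E(u_n,u_n)\le R$, and $u_n$ converges $\mu$-a.e. to a finite function $\varphi$. Then $\varphi=u$ $\mu$-a.e. for some $u\in\mathcal F_e$ with $\mathcal E(u,u)\le R$.*

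PROOF. Let $S$ be the quasi-support of $\mu$. The truncations of $u_n$ at $\pm n$ belong to the time-changed Dirichlet space, have energy at most $R$, and converge $\mu$-a.e. to $\varphi$. By the Banach–Saks theorem, the Cesàro means of a subsequence are $\check{\mathcal E}_S$-Cauchy. Hence $\varphi$ is in the extended space $\mathcal F_e|_S$ and has energy at most $R$. Choose $v\in\mathcal F_e$ representing it and put $u:=\mathbf H_Sv$. □

LEMMA 3.2. *If $\varphi$ is bounded and Borel on $F$, and $\mathbf H\varphi=u$ $m$-a.e. for some $u\in\mathcal F$, then $\varphi=u$ $\omega_F$-a.e.*

PROOF. Let $h=\mathbf H\varphi$. We must show that $h(X_\tau)=u(X_\tau)$ $\mathbf P_m$-a.s. If $\tau=0$ or $X$ jumps at $\tau$, this follows from (2.2). Otherwise $h(X_t)$ and $u(X_t)$ are both left-continuous at $\tau$, by Lemma 2.1 and quasi-continuity. They agree at rational times, and hence at $\tau$. □

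For $h=\mathbf H\varphi$, define
$$\mathcal E^*(h):=\tfrac12\mu^c_{\langle h\rangle}(E_0)+\int_{E\times E}(h(x)-h(y))^2J(dx,dy)+\int_Eh^2d\kappa .$$
Take $\theta(a)=a$ in Theorem 2.3 and add the contributions of $J|_{F\times F}$ and $\kappa|_F$ to both sides. This gives
$$\mathcal E^*(\mathbf H\varphi)=\mathbf D_F(\varphi).\tag{3.1}$$

THEOREM 3.3. *For a nonpolar quasi-closed set $F$, the following are equivalent.*

(a) *$F$ is a Douglas set.*

(b) *Whenever $\varphi$ is bounded and $\mathcal E^*(\mathbf H\varphi)<\infty$, the function $\mathbf H\varphi$ has an $m$-version in $\mathcal F$.*

*In this case the trace form has no strongly local part, so that $\check{\mathcal E}_F(u)=\mathbf D_F(u)$ for all $u\in\mathcal F_e$.*

PROOF. If $\varphi=u$ $\omega_F$-a.e., then $\mathbf H\varphi=\mathbf Hu$ $m$-a.e. Bounded members of $\mathcal F_e$ belong to $\mathcal F$ because $m$ is finite. So (a) implies (b) by (3.1).

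Assume (b), and let $\mathcal W:=\{\varphi\in L^\infty(\omega_F):\mathbf D_F(\varphi)<\infty\}$. By (1.2), (3.1) and Lemma 3.2, $\mathcal W$ is the set of bounded elements of the trace Dirichlet space on $L^2(\omega_F)$. It is complete for the norm $\check{\mathcal E}_F^{1/2}+\|\cdot\|_\infty$. By Fatou's lemma it is also complete for the smaller norm $\mathbf D_F^{1/2}+\|\cdot\|_\infty$. The open mapping theorem shows that the strongly local part $\check{\mathcal E}^c$ of the trace form satisfies
$$\check{\mathcal E}^c(\varphi)\le C\big(\mathbf D_F(\varphi)+\|\varphi\|_\infty^2\big),\qquad\varphi\in\mathcal W.$$
Apply this to $k^{-1}\sin k\varphi$ and to $k^{-1}(1-\cos k\varphi)$. By the chain rule [12, Theorem 3.2.2], the two left sides add up to $\check{\mathcal E}^c(\varphi)$. The right sides tend to zero as $k\to\infty$, by dominated convergence. Hence $\check{\mathcal E}^c$ vanishes on $\mathcal W$, and by truncation on $\mathcal F_e|_F$.

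Finally, let $\mathbf D_F(\varphi)<\infty$. The truncations of $\varphi$ lie in $\mathcal W$ and have trace energy at most $\mathbf D_F(\varphi)$. Lemma 3.1 gives (a). □

We next construct Douglas sets. Let $\mathcal L$ be the $L^2$-generator of $X$ and $G_1:=(1-\mathcal L)^{-1}$. Fix bounded functions $f_j$, $j\ge1$, dense in $L^2(E;m)$, and bounded Borel quasi-continuous versions $g_j$ of $G_1f_j$. The $g_j$ are dense in the domain of $\mathcal L$ for the graph norm.

Choose $c_j>\sup|g_j|$. The binary expansion of $(g_j+c_j)/(2c_j)$ gives Borel sets $A_{ij}$, with $A_{0j}=E$, and constants $a_{ij}$ such that
$$g_j=\sum_{i\ge0}a_{ij}1_{A_{ij}},\qquad|a_{ij}|\le2c_j2^{-i}.\tag{3.2}$$
List these sets along diagonals as $A_1,A_2,\dots$, so that $A_{ij}$ receives an index at most $(i+j)^2$. Call a compact set $K$ *sparse* if
$$\sup_{k\ge1}k^{-4}\,\check{\mathcal E}_K(1_{A_k})<\infty .\tag{3.3}$$

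LEMMA 3.4. (i) *The union of two disjoint sparse sets is sparse.*

(ii) *For every Borel set $S$, $\operatorname{Cap}(S)=\sup\{\operatorname{Cap}(K):K\subset S\text{ sparse}\}$.*

PROOF. (i) Let $K,K'$ be disjoint and sparse. Choose $v_k,v_k'\in\mathcal F$, with values in $[0,1]$ and energies $O(k^4)$, equal to $1_{A_k}$ q.e. on $K$ and on $K'$, respectively. By regularity there is $\chi\in\mathcal F\cap C_c(E)$ equal to $1$ on $K$ and to $0$ on $K'$. Then $v_k'+\chi(v_k-v_k')$ equals $1_{A_k}$ q.e. on $K\cup K'$. Its energy is $O(k^4)$, since
$$\mathcal E(\chi w,\chi w)^{1/2}\le\|\chi\|_\infty\mathcal E(w,w)^{1/2}+\|w\|_\infty\mathcal E(\chi,\chi)^{1/2}.$$

(ii) For a Borel set $A$ of finite capacity, let $e_A$ be its $1$-equilibrium potential. Then $\mathcal E_1(e_A,e_A)=\operatorname{Cap}(A)$ and $e_A=1$ q.e. on $A$. Also $e_A$ increases with $A$, because $e_A=\mathbf E_\cdot[e^{-\sigma_A}]$ q.e. [12, Sections 2.1 and 4.2].

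Fix a nonpolar compact set $C_0\subset S$ and $\varepsilon\in(0,1)$, and put $\varepsilon_k:=\varepsilon k^{-2}$. Given a nonpolar compact set $C_{k-1}\subset C_0$, let
$$A:=A_k\cap C_{k-1},\qquad T:=A\cup\big(C_{k-1}\cap\{e_A\le1-\varepsilon_k\}\big).$$
We have $e_T=1$ q.e. on $T$, and $e_T\ge e_A>1-\varepsilon_k$ q.e. on $C_{k-1}\setminus T$. Therefore $\operatorname{Cap}(T)\ge(1-\varepsilon_k)^2\operatorname{Cap}(C_{k-1})$. By capacitability there is a compact set $C_k\subset T$ with
$$\operatorname{Cap}(C_k)\ge(1-\varepsilon_k)^3\operatorname{Cap}(C_{k-1}).$$
The function $\varepsilon_k^{-1}(e_A-1+\varepsilon_k)^+\in\mathcal F$ equals $1_{A_k}$ q.e. on $C_k$. Its energy is at most $\varepsilon^{-2}k^4\operatorname{Cap}(C_0)$.

Thus $K:=\bigcap_kC_k$ is sparse. Since capacity is continuous along decreasing compact sets,
$$\operatorname{Cap}(K)\ge\operatorname{Cap}(C_0)\prod_{k\ge1}(1-\varepsilon k^{-2})^3 .$$
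Let $\varepsilon\downarrow0$ and take the supremum over $C_0$. □

LEMMA 3.5. *Let $K$ be sparse and nonpolar. If $\varphi$ is bounded and Borel on $K$ with $\mathbf D_K(\varphi)<\infty$, then for every $g$ in the domain of $\mathcal L$,*
$$(\mathcal Lg,\mathbf H_K\varphi)_{L^2(m)}^2\le\mathbf D_K(\varphi)\,\mathcal E(g,g).\tag{3.4}$$

PROOF. By density it suffices to take $g=g_j$. Let $\check{\mathcal E}^c$ be the strongly local part of the trace form on $K$. By (3.3), each $\psi:=1_{A_{ij}}|_K$ belongs to the trace space. We have $\psi=3\psi^2-2\psi^3$, and the derivative of $3a^2-2a^3$ vanishes at $0$ and $1$. So $\check{\mathcal E}^c(\psi)=0$ by the chain rule.

For fixed $j$, the energies $\check{\mathcal E}_K(1_{A_{ij}})$ grow at most polynomially in $i$. Hence the series (3.2) converges in the trace Dirichlet space, and $\check{\mathcal E}^c(g)=0$. Since an increment of an indicator has absolute value equal to its square, we also have
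$$\int|g(x)-g(y)|\,J_K(dx,dy)+\int|g|\,d\kappa_K\le\sum_{i\ge0}|a_{ij}|\,\mathbf D_K(1_{A_{ij}})<\infty.\tag{3.5}$$

For bounded Borel $v$, define
$$\mathbf D_K(g,v):=\int(g(x)-g(y))(v(x)-v(y))\,J_K(dx,dy)+\int gv\,d\kappa_K .$$
By (3.5), this is the integral of $v$ against a finite signed measure on $K$. For $v\in\mathcal F\cap C_c(E)$, formula (1.2) and $\check{\mathcal E}^c(g)=0$ give
$$\mathbf D_K(g,v)=\mathcal E(\mathbf H_Kg,\mathbf H_Kv)=\mathcal E(g,\mathbf H_Kv)=(-\mathcal Lg,\mathbf H_Kv)_{L^2(m)} .$$
The last expression is also the integral of $v$ against a finite signed measure on $K$. By regularity, the two measures coincide. Consequently
$$\mathbf D_K(g,\varphi)=(-\mathcal Lg,\mathbf H_K\varphi)_{L^2(m)} .$$
Now (3.4) follows from the Cauchy–Schwarz inequality and $\mathbf D_K(g)\le\mathcal E(g,g)$. □

THEOREM 3.6. *Every nonpolar sparse set is a Douglas set. In particular, the capacity of a nonpolar Borel set is the supremum of the capacities of its compact Douglas subsets.*

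PROOF. Let $K$ and $\varphi$ be as in Lemma 3.5, and put $h:=\mathbf H_K\varphi\in L^2(E;m)$. Let $h_n:=1_{[0,n]}(-\mathcal L)h$. Then $\mathcal E(h_n,h_n)=(-\mathcal Lh_n,h)_{L^2(m)}$, so (3.4) gives $\mathcal E(h_n,h_n)\le\mathbf D_K(\varphi)$ for all $n$. By the spectral theorem, $h$ has an $m$-version in $\mathcal F$. In view of (3.1), this verifies Theorem 3.3(b). The second assertion follows from Lemma 3.4(ii). □

**4. Characterization of trace Dirichlet spaces.** On a Douglas set $K$, a function with finite Douglas integral is identified only up to $\omega_K$-null sets. To combine different sets, we first compare these null sets.

LEMMA 4.1. *If $K,L$ are disjoint nonpolar compact sets, then $\omega_K\ll\omega_{K\cup L}$.*

PROOF. Let $N\subset K$ be Borel with $\omega_{K\cup L}(N)=0$. Then $m(N)=0$. By (2.2), $\mathbf P_m$-a.s. on $\{X_{\sigma_K}\in N\}$, the time $\sigma_K$ is positive and $X$ is continuous at it. As $L$ is closed and disjoint from $K$, there is a rational $r\in(0,\sigma_K)$ such that $X$ avoids $L$ during $[r,\sigma_K]$. The first entrance into $K\cup L$ after time $r$ then occurs in $N$. By the Markov property and $mP_r\le m$,
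$$\omega_K(N)\le\sum_{r\in\mathbb Q_+}\mathbf E_m[\mathbf H_{K\cup L}1_N(X_r)]=0.\qquad\square$$

LEMMA 4.2. *Let $L_1,L_2,\dots$ be a finite or infinite sequence of disjoint nonpolar sparse sets. For $n\ge1$ put $K_n:=\bigcup_{j\le n}L_j$, and let $\mu:=\sum_{n\ge1}2^{-n}\omega_{K_n}$. Then $\omega_{L_j}\ll\mu$ for all $j$. For every Borel $\varphi$, the sequence $\mathbf D_{K_n}(\varphi)$ is nondecreasing, and*
$$\lim_{n\to\infty}\mathbf D_{K_n}(\varphi)=\inf\{\mathcal E(u,u):u\in\mathcal F_e,\ u=\varphi\ \ \mu\text{-a.e.}\}.\tag{4.1}$$
*The infimum is attained when it is finite.*

PROOF. Each $K_n$ is a Douglas set, by Lemma 3.4(i) and Theorem 3.6. Lemma 4.1 gives $\omega_{L_n}\ll\omega_{K_n}\ll\omega_{K_{n+1}}$.

If $\mathbf D_{K_n}(\varphi)<\infty$, Theorem 3.3 provides $u_n\in\mathcal F_e$ with
$$u_n=\varphi\quad\omega_{K_n}\text{-a.e.},\qquad\mathcal E(u_n,u_n)=\mathbf D_{K_n}(\varphi).$$
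For $j\le n$ we then have $u_n=\varphi$ $\omega_{K_j}$-a.e. By (1.2),
$$\mathbf D_{K_j}(\varphi)=\mathbf D_{K_j}(u_n)\le\mathcal E(u_n,u_n)=\mathbf D_{K_n}(\varphi).$$
This proves monotonicity.

If the limit $R$ in (4.1) is finite, then $u_n\to\varphi$ $\mu$-a.e. Lemma 3.1 gives $u\in\mathcal F_e$ with $u=\varphi$ $\mu$-a.e. and $\mathcal E(u,u)\le R$. Conversely, any $u\in\mathcal F_e$ equal to $\varphi$ $\mu$-a.e. satisfies $\mathbf D_{K_n}(\varphi)=\mathbf D_{K_n}(u)\le\mathcal E(u,u)$ for all $n$. □

LEMMA 4.3. *Every nonpolar Borel set $F$ contains at most countably many disjoint nonpolar sparse sets $L_j$ such that any $u\in\mathcal F_e$ vanishing q.e. on $\bigcup_jL_j$ vanishes q.e. on $F$.*

PROOF. By truncation it suffices to consider $u\in\mathcal F$. For a Borel set $A$, let
$$\mathcal F^A:=\{u\in\mathcal F:u=0\text{ q.e. on }A\}.$$
This is a closed subspace of the separable Hilbert space $(\mathcal F,\mathcal E_1)$.

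We choose the sets by induction over the countable ordinals. Let $A\subset F$ be the union of those chosen so far, which is a Borel set. If $\mathcal F^A=\mathcal F^F$, we stop. Otherwise there is $u\in\mathcal F^A$ for which $(F\setminus A)\cap\{u\ne0\}$ is nonpolar. By Lemma 3.4(ii) this set contains a nonpolar sparse set $L$, which we choose next. Then $\mathcal F^{A\cup L}$ is a proper subspace of $\mathcal F^A$.

If the construction never stopped, these strict inclusions would produce uncountably many orthonormal vectors. So it stops at a countable ordinal. □

We can now prove the main result.

THEOREM 4.4. *Let $(\mathcal E,\mathcal F)$ be an irreducible regular symmetric Dirichlet form and let $F$ be a nonpolar Borel set.*

(i) *A Borel function $\varphi:F\to\mathbb R$ agrees q.e. on $F$ with a member of $\mathcal F_e$ if and only if its Douglas integrals over the compact subsets of $F$ are bounded. In all cases,*
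$$\check{\mathcal E}_F(\varphi)=\sup\{\mathbf D_K(\varphi):K\subset F\text{ compact}\}.$$

(ii) *There are compact sets $K_1\subset K_2\subset\cdots\subset F$ and a finite smooth measure $\mu$ carried by $F$ with the following property. For every Borel $\varphi:F\to\mathbb R$, the sequence $\mathbf D_{K_n}(\varphi)$ is nondecreasing. It is bounded if and only if $\varphi=u$ $\mu$-a.e. for some $u\in\mathcal F_e$, and its limit is then $\check{\mathcal E}_F(u)$. If $F$ is quasi-closed, it is the quasi-support of $\mu$.*

PROOF. (ii) Take $L_j$ from Lemma 4.3, and define $K_n$ and $\mu$ as in Lemma 4.2. By (2.3) and Lemma 4.3, for $v\in\mathcal F_e$,
$$v=0\ \ \mu\text{-a.e.}\quad\Longleftrightarrow\quad v=0\text{ q.e. on }F.\tag{4.2}$$
So if $\varphi=u$ $\mu$-a.e. with $u\in\mathcal F_e$, the infimum in (4.1) equals $\check{\mathcal E}_F(u)$. For quasi-closed $F$, (4.2) says that $F$ is the quasi-support of $\mu$ [12, Theorem 4.6.2]. Lemma 4.2 now gives (ii).

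(i) Denote the supremum by $R$. By (1.2), $R\le\check{\mathcal E}_F(\varphi)$. Suppose that $R<\infty$. With $\mu$ as above, Lemma 4.2 gives $u\in\mathcal F_e$ such that $u=\varphi$ $\mu$-a.e. and $\mathcal E(u,u)\le R$. Put $F_1:=F\cap\{u=\varphi\}$. It remains to show that $F\setminus F_1$ is polar.

Suppose it is not. By Lemma 3.4(ii), it contains a nonpolar sparse set $L_0'$. The set $F_1$ carries $\mu$, so it is nonpolar. Apply Lemma 4.3 to $F_1$ to obtain $L'_1,L'_2,\dots\subset F_1$. Since $R<\infty$, Lemma 4.2 applied to $L'_0,L'_1,\dots$ gives $u'\in\mathcal F_e$ with
$$u'=\varphi\quad\omega_{L'_j}\text{-a.e.}\qquad\text{for every }j\ge0.$$

For $j\ge1$ we have $\varphi=u$ on $L_j'$, so $u'=u$ q.e. on $L'_j$ by (2.3). By the choice of these sets, $u'=u$ q.e. on $F_1$, and hence $\mu$-a.e. By (4.2), $u'=u$ q.e. on $F$. In particular $u=u'=\varphi$ $\omega_{L'_0}$-a.e. This is impossible, because $\omega_{L'_0}\ne0$ and $u\ne\varphi$ everywhere on $L'_0$. □

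Together with the time change theorem, part (ii) gives (1.4). Comparing with (1.2), we obtain a formula for the strongly local part.

COROLLARY 4.5. *If $F$ is quasi-closed and nonpolar, and $K_n$ is as in Theorem 4.4(ii), then*
$$\tfrac12\mu^c_{\langle\mathbf H_Fu\rangle}(F)=\lim_{n\to\infty}\mathbf D_{K_n}(u)-\mathbf D_F(u)\qquad\text{for every }u\in\mathcal F_e .$$

REMARK 4.6. All sparse sets used above may be chosen inside members of a prescribed nest of compact sets. Theorem 4.4 therefore extends by quasi-homeomorphism to the quasi-regular forms considered in [7], as does Theorem 2.3. The case $F=E$ shows that every such form is, on its extended space, an increasing limit of traces with no strongly local part.

EXAMPLE 4.7. Let $X$ be Brownian motion on $\mathbb R^d$ killed at rate $\frac12$. Then $\mathcal F_e=W^{1,2}(\mathbb R^d)$ and $2\mathcal E(u,u)=\int(|\nabla u|^2+u^2)\,dx$. For an arbitrary Borel set $F$ and Borel function $\varphi$ on it, Theorem 4.4 gives
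$$\inf\big\{\|u\|^2_{W^{1,2}(\mathbb R^d)}:u=\varphi\text{ q.e. on }F\big\}=2\sup_{K\subset F\text{ compact}}\mathbf D_K(\varphi).$$
The right side involves only the values of $\varphi$ on $F$. For $d\ge2$, geometric descriptions of this trace space are known for thick closed sets [20], and almost sharp ones for arbitrary compact sets [19]. The present description is exact for every set, but it is potential-theoretic: it gives no metric estimates for the Feller measures, and the sets $K_n$ are not explicit.

## REFERENCES

[1] Bogdan, K., Dyda, B. and Luks, T. (2014). On Hardy spaces of local and nonlocal operators. *Hiroshima Math. J.* **44** 193–215.

[2] Bogdan, K., Fafuła, D. and Rutkowski, A. (2023). The Douglas formula in $L^p$. *NoDEA Nonlinear Differential Equations Appl.* **30**. arXiv:2207.07431.

[3] Bogdan, K., Grzywny, T., Pietruska-Pałuba, K. and Rutkowski, A. (2020). Extension and trace for nonlocal operators. *J. Math. Pures Appl.* **137** 33–69.

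[4] Bogdan, K., Grzywny, T., Pietruska-Pałuba, K. and Rutkowski, A. (2023). Nonlinear nonlocal Douglas identity. *Calc. Var. Partial Differential Equations* **62**. arXiv:2006.01932.

[5] Cao, S. and Chen, Z.-Q. Boundary trace theorems for symmetric reflected diffusions. arXiv:2410.19201.

[6] Chen, Z.-Q. and Fukushima, M. (2012). *Symmetric Markov Processes, Time Change, and Boundary Theory.* Princeton Univ. Press.

[7] Chen, Z.-Q., Fukushima, M. and Ying, J. (2006). Traces of symmetric Markov processes and their characterizations. *Ann. Probab.* **34** 1052–1102.

[8] Çinlar, E., Jacod, J., Protter, P. and Sharpe, M. J. (1980). Semimartingales and Markov processes. *Z. Wahrsch. Verw. Gebiete* **54** 161–219.

[9] Doob, J. L. (1962). Boundary properties of functions with finite Dirichlet integrals. *Ann. Inst. Fourier* **12** 573–621.

[10] Fitzsimmons, P. J. and Getoor, R. K. (2006). Excursion theory revisited. *Illinois J. Math.* **50** 413–437.

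[11] Fukushima, M., He, P. and Ying, J. (2004). Time changes of symmetric diffusions and Feller measures. *Ann. Probab.* **32** 3138–3166.

[12] Fukushima, M., Oshima, Y. and Takeda, M. (2011). *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. de Gruyter, Berlin.

[13] Kajino, N. and Murugan, M. Heat kernel estimates for boundary traces of reflected diffusions on uniform domains. arXiv:2312.08546.

[14] Kigami, J. (2001). *Analysis on Fractals.* Cambridge Univ. Press.

[15] Le Jan, Y. (1978). Mesures associées à une forme de Dirichlet. Applications. *Bull. Soc. Math. France* **106** 61–112.

[16] Mitro, J. B. (1979). Dual Markov processes: Construction of a useful auxiliary process. *Z. Wahrsch. Verw. Gebiete* **47** 139–156.

[17] Protter, P. (2004). *Stochastic Integration and Differential Equations*, 2nd ed. Springer, Berlin.

[18] Riesz, F. (1910). Untersuchungen über Systeme integrierbarer Funktionen. *Math. Ann.* **69** 449–497.

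[19] Tyulenev, A. I. Almost sharp descriptions of traces of Sobolev $W^1_p(\mathbb R^n)$-spaces to arbitrary compact subsets of $\mathbb R^n$. The case $p\in(1,n]$. arXiv:2109.07553.

[20] Tyulenev, A. I. and Vodop'yanov, S. K. Sobolev $W^1_p(\mathbb R^n)$ spaces on $d$-thick closed subsets of $\mathbb R^n$. arXiv:1606.06749.
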